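\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\En}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\Log}{\operatorname{Log}}

\begin{document}

\title[An elementary proof of mesoscopic redundancy]{An elementary proof of
mesoscopic redundancy for atomic singular model operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

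\begin{abstract}
Let $T$ be the compressed shift on the model space of a singular inner
function with one atom, and let $k_0$ be the reproducing kernel at the
origin. Suppose that each unit interval contains a uniformly bounded number
of the times $s_k\ge0$. Krishtal and Mashreghi showed that $\{T^{s_k}k_0\}$
is a frame exactly when, for some $C,c>0$, every sufficiently distant window
$[N-C\sqrt N,N+C\sqrt N]$ contains at least $c\sqrt N$ of the times. We give
a short proof that needs no transmutation operator, no Logvinenko--Sereda
theorem, and no compactness argument. Both implications come from Parseval's
identity for Laguerre polynomials. Sufficiency follows by Lagrange
interpolation, and necessity by testing on polynomials whose coefficients
form a tent.
\end{abstract}

\maketitle

\section{Introduction}

Given a bounded operator $T$ on a Hilbert space $\mathcal H$ and a vector
$g$, a sampled orbit $\{T^{s_k}g:k\in I\}$ is a frame if there are constants
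$0<A\le B<\infty$ with
\[
 A\norm f^2\le\sum_{k\in I}|\ip f{T^{s_k}g}|^2\le B\norm f^2,
 \qquad f\in\mathcal H.
\]
Frames of this kind arise in dynamical sampling \cite{ACMT17}, and they can
be highly redundant. Admissible sets of times have been studied for Carleson
frames \cite{CHPS24}, for their block-diagonal versions \cite{KMi26}, and
for sectorial operators \cite{KMM26}. Krishtal and Mashreghi \cite{KM26}
solved the problem for the model operator of an atomic singular inner
function. The purpose of this note is to give a simpler proof of their
theorem.

Fix $a>0$. In the Hardy space $H^2$ of the unit disk, let
\begin{equation}\label{eq:setting}
 \theta(z)=\exp\!\left(-a\frac{1+z}{1-z}\right),\qquad
 K=H^2\ominus\theta H^2,\qquad T=PM_z|_K,\qquad k_0=P1,
\end{equation}
where $P$ projects orthogonally onto $K$ and $M_zf=zf$. The spectrum of $T$
is $\{1\}$, and $T^s=\exp(s\Log T)$ is defined with the principal logarithm.

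Let $\mathsf S=(s_k)_{k\in I}$ be a countable family in $[0,\infty)$, with
repetitions allowed, and write $\Nzero=\{0,1,2,\ldots\}$. Our standing
assumption is that
\begin{equation}\label{eq:multiplicity}
 M=\sup_{n\in\Nzero}\#\{k:n\le s_k<n+1\}<\infty.
\end{equation}
The set $\Gamma=\{\lfloor s_k\rfloor:k\in I\}$ indexes the occupied cells
$[n,n+1)$. In the terminology of \cite{KM26}, $\Gamma$ is
\emph{$\sqrt N$-thick} if, for some $C,c,N_0>0$,
\begin{equation}\label{eq:thick}
 \#\bigl(\Gamma\cap[N-C\sqrt N,N+C\sqrt N]\bigr)\ge c\sqrt N
 \qquad\text{for all real }N\ge N_0.
\end{equation}
With $\omega(s)=\sqrt{8s+4}$, the family $\mathsf S$ is \emph{Kummer-thick}
if, for some $L,\eta,R_0>0$,
\begin{equation}\label{eq:kummer}
 \sum_{|\omega(s_k)-R|\le L}\frac1{\omega(s_k)}\ge\eta
 \qquad\text{for all }R\ge R_0.
\end{equation}
The result in question is \cite[Theorem~7.1]{KM26}, stated in full as
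Theorem~\ref{thm:main} below:
\[
 \{T^{s_k}k_0\}_{k\in I}\text{ is a frame}
 \iff \mathsf S\text{ is Kummer-thick}
 \iff \Gamma\text{ is }\sqrt N\text{-thick}.
\]

The proof in \cite{KM26}, which is the only earlier one known to us,
realizes the orbit by Kummer functions and converts these into Bessel waves
by a transmutation theorem of Kravchenko and Torba \cite{KT21}. It then
discretizes both directions of the Fourier--Bessel Logvinenko--Sereda
theorem of Ghobber and Jaming \cite{GJ13}. The discretization leaves compact
errors, which are removed with Peetre's lemma and uniqueness theorems for
entire functions.

We work instead with the Taylor coefficients $\widehat f(n)$ and their
differences. Everything rests on the two inequalities
\begin{align*}
 \sum_{n\ge0}(n+1)\cdots(n+m)\,|\widehat{\Delta^mf}(n)|^2
   &\le(2a)^m\norm f^2 &&\text{for }f\in K,\\
 \sum_{n\ge0}(n+1)\,|\widehat{\Delta p}(n)|^2
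   &\ge2a\norm{p-Pp}^2 &&\text{for polynomials }p,
\end{align*}
where $\widehat{\Delta f}(n)=\widehat f(n+1)-\widehat f(n)$. The first says
that the coefficients of an element of $K$ vary slowly on the scale
$\sqrt n$, so they can be estimated from the samples by polynomial
interpolation. The second says that a polynomial with slowly varying
coefficients is close to $K$, so it can be used to test the frame
inequality. Beyond calculus and basic operator theory, we use only the
textbook facts about Laguerre polynomials listed in
Section~\ref{sec:laguerre}.

The ingredients have the following sources. The identification of $K$ with
$L^2$ of an interval is classical \cite{Sarason65} and is also the first
step in \cite{KM26}. The Parseval formula for differences of Laguerre
coefficients appears in the work of Gasper and Trebels
\cite[Section~3]{GT95}. Bernstein inequalities with weight $s^m$ are applied
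on intervals of the form $[(x-1)^2,(x+1)^2]$ in \cite{GJ13}, which adapts
the method of Kovrijkine \cite{Kov01}. Absorbing an interpolation remainder
by a Bernstein inequality is a standard way to prove stability in
approximation theory; see \cite{RSZ10}. Our contribution is to apply these
tools directly to the orbit, with one interpolation order for the whole
half-line, and to obtain necessity from the same identity.

Section~\ref{sec:laguerre} proves the two inequalities, and
Section~\ref{sec:bernstein} carries the first over to real times.
Section~\ref{sec:thickness} treats the thickness conditions. The frame
estimates are proved in Section~\ref{sec:sampling} and assembled in
Section~\ref{sec:main}.

\section{Laguerre differences in the atomic model space}
\label{sec:laguerre}

At integer times, sampling the orbit amounts to reading off Taylor
coefficients. Indeed, $K$ is invariant under the backward shift $M_z^*$ and
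$T^*=M_z^*|_K$, so
\begin{equation}\label{eq:coefficients}
 \ip f{T^nk_0}=\ip{T^{*n}f}{1}=\widehat f(n),\qquad f\in K,\ n\in\Nzero.
\end{equation}
The difference operator is $\Delta=M_z^*-\Id$, and $\norm\Delta\le2$ on
$H^2$. For $m,n\in\Nzero$ and $f\in H^2$, put
\[
 w_m(n)=\frac{(n+m)!}{n!},\qquad
 \En_m(f)=\sum_{n\ge0}w_m(n)\,|\widehat{\Delta^mf}(n)|^2.
\]

The Laguerre polynomials are
\begin{equation}\label{eq:laguerre}
 L_n^{(m)}(x)=w_m(n)\sum_{j=0}^n\binom nj\frac{(-x)^j}{(j+m)!}.
\end{equation}
We need two classical facts \cite[\S5.1 and Theorem~5.7.1]{Szego75}. First,
for each $m\in\Nzero$, the functions
\[
 \varphi_n^{(m)}(x)=w_m(n)^{-1/2}x^{m/2}e^{-x/2}L_n^{(m)}(x),
 \qquad n\in\Nzero,
\]
form an orthonormal basis of $L^2(0,\infty)$. Second,
\begin{equation}\label{eq:generating}
 \sum_{n\ge0}\varphi_n^{(0)}(x)z^n
 =\frac1{1-z}\exp\!\left(-\frac x2\,\frac{1+z}{1-z}\right),\qquad|z|<1.
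\end{equation}

\begin{proposition}\label{prop:energy}
For every $m\ge1$, every $f\in K$, and every polynomial $p$,
\begin{align}
 \En_m(f)&\le(2a)^m\norm f^2,\label{eq:inside}\\
 \En_1(p)&\ge2a\norm{p-Pp}^2.\label{eq:outside}
\end{align}
\end{proposition}

\begin{proof}
Let $U:H^2\to L^2(0,\infty)$ be the unitary operator with
$Uz^n=\varphi_n^{(0)}$. Take $f\in H^2$ and write $g=Uf$, so that
$\widehat f(n)=\int_0^\infty g\,\varphi_n^{(0)}\dd x$. The series
\eqref{eq:generating} converges in $L^2(0,\infty)$, and hence
\[
 f(z)=\frac1{1-z}\int_0^\infty
      g(x)\exp\!\left(-\frac x2\,\frac{1+z}{1-z}\right)\dd x.
\]
Translating $g$ to the right by $2a$ therefore multiplies $f$ by $\theta$.
Consequently $U(\theta H^2)=L^2(2a,\infty)$ and $UK=L^2(0,2a)$.

By Pascal's rule and \eqref{eq:laguerre}, the $m$th forward difference of
the sequence $n\mapsto L_n^{(0)}(x)$ is
\[
 \sum_{j=0}^n\binom nj\frac{(-x)^{j+m}}{(j+m)!}
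 =\frac{(-x)^m}{w_m(n)}L_n^{(m)}(x).
\]
Thus
\[
 w_m(n)^{1/2}\,\widehat{\Delta^mf}(n)
 =(-1)^m\int_0^\infty x^{m/2}g(x)\varphi_n^{(m)}(x)\dd x.
\]
If $f$ lies in $K$ or is a polynomial, then $x^{m/2}g\in L^2(0,\infty)$, and
Parseval's identity gives
\begin{equation}\label{eq:parseval}
 \En_m(f)=\int_0^\infty x^m|g(x)|^2\dd x.
\end{equation}
For $f\in K$, the function $g$ vanishes beyond $2a$, which proves
\eqref{eq:inside}. For $f=p$ and $m=1$, the integral is at least
$2a\int_{2a}^\infty|g|^2\dd x=2a\norm{p-Pp}^2$.
\end{proof}

\section{Continuous-time Bernstein inequalities}
\label{sec:bernstein}

To pass from differences to derivatives, we factor the logarithm of $T$.
Write $\Delta_K=\Delta|_K=T^*-\Id$. Since $w_m(n)\ge m!$, inequality
\eqref{eq:inside} gives $\norm{\Delta_K^m}^2\le(2a)^m/m!$. Thus $\Delta_K$
has spectral radius zero, which confirms that $\sigma(T)=\{1\}$. The
logarithmic series then converges in norm and yields
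\[
 G:=(\Log T)^*=\Delta_KY,\qquad
 Y=\sum_{i\ge0}\frac{(-\Delta_K)^i}{i+1}.
\]
The operators $\Delta_K$, $Y$, and $G$ are bounded on $K$ and commute. Define
constants depending only on $a$ by
\[
 \beta=\max\Bigl\{\norm Y,\ \max_{0\le\tau\le1}\norm{e^{\tau G}}\Bigr\}\ge1,
 \qquad b=2a\beta^4.
\]
From now on, to each $f\in K$ we associate the smooth function
\[
 F(s)=\ip f{T^sk_0}=\ip{e^{sG}f}{k_0},\qquad s\in\R.
\]
By \eqref{eq:coefficients}, $F(n)=\widehat f(n)$ for $n\in\Nzero$.

\begin{lemma}\label{lem:bernstein}
For $f\in K$ and $m\ge1$,
\begin{align}
 \int_0^\infty w_m(\lfloor s\rfloor)\,|F^{(m)}(s)|^2\dd s
   &\le b^m\norm f^2,\label{eq:bernstein}\\
 \int_0^\infty|F'(s)|^2\dd s
   &\le\beta^4\norm{\Delta f}^2.\label{eq:first-derivative}
\end{align}
\end{lemma}

\begin{proof}
For $0\le\tau<1$, put $h_\tau=Y^me^{\tau G}f\in K$. By
\eqref{eq:coefficients},
\[
 F^{(m)}(n+\tau)=\ip{T^{*n}G^me^{\tau G}f}{k_0}
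 =\widehat{\Delta^mh_\tau}(n).
\]
The left side of \eqref{eq:bernstein} is therefore
$\int_0^1\En_m(h_\tau)\dd\tau$. By \eqref{eq:inside}, this is at most
$(2a)^m\beta^{2m+2}\norm f^2\le b^m\norm f^2$. For $m=1$, the left side of
\eqref{eq:first-derivative} is $\int_0^1\norm{\Delta h_\tau}^2\dd\tau$, and
$\Delta h_\tau=Ye^{\tau G}\Delta f$ has norm at most $\beta^2\norm{\Delta f}$.
\end{proof}

\section{Thickness and quadratic blocks}
\label{sec:thickness}

This section involves only counting. Its first lemma is
\cite[Lemma~5.2]{KM26}; we include the argument to keep the proof
self-contained.

\begin{lemma}\label{lem:equivalence}
Kummer thickness of $\mathsf S$ and $\sqrt N$-thickness of $\Gamma$ are each
equivalent to the existence of $C,c,N_0>0$ such that
\begin{equation}\label{eq:count}
 \#\{k:|s_k-N|\le C\sqrt N\}\ge c\sqrt N,\qquad N\ge N_0.
\end{equation}
\end{lemma}

\begin{proof}
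Let $N\ge1$ and $R=\omega(N)$. Then $2\sqrt N\le R\le4\sqrt N$ and
\[
 8|s-N|=|\omega(s)-R|\,(\omega(s)+R),\qquad s\ge0.
\]
Hence $|s-N|\le C\sqrt N$ implies $|\omega(s)-R|\le4C$, while
$|\omega(s)-R|\le L\le R$ implies $|s-N|\le2L\sqrt N$. On either window,
$\sqrt N\le\omega(s)\le8\sqrt N$ once $N$ is large. So \eqref{eq:kummer} and
\eqref{eq:count} are equivalent, up to the choice of constants.

The map $k\mapsto\lfloor s_k\rfloor$ is onto $\Gamma$ and at most
$M$-to-one, and $0\le s_k-\lfloor s_k\rfloor<1$. For $N\ge1$, each of
\eqref{eq:thick} and \eqref{eq:count} therefore implies the other with
$(C+1,c/M)$ in place of $(C,c)$.
\end{proof}

For an integer $\lambda\ge1$, partition $[0,\infty)$ into the blocks
\[
 W_j(\lambda)=[\lambda^2j^2,\lambda^2(j+1)^2),\qquad j\in\Nzero,
\]
of lengths $|W_j(\lambda)|=\lambda^2(2j+1)$. For suitable $\lambda$, a thick
set fills a fixed proportion of every block, including the first.

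\begin{lemma}\label{lem:blocks}
If \eqref{eq:thick} holds, there is an integer $q\ge1$, depending only on
$C,c,N_0$, such that
\[
 \#\bigl(\Gamma\cap W_j(\lambda)\bigr)\ge\frac2q\,|W_j(\lambda)|
\]
for every $j\in\Nzero$ and every positive multiple $\lambda$ of $q$.
\end{lemma}

\begin{proof}
Choose an integer $\lambda_0>2C$ with $\lambda_0^2\ge2N_0$. The midpoint
$N=\lambda_0^2(j^2+j+\frac12)$ of $W=W_j(\lambda_0)$ satisfies $N\ge N_0$ and
$\lambda_0\sqrt N\le|W|\le2\lambda_0\sqrt N$. Thus $W$ contains
$[N-C\sqrt N,N+C\sqrt N]$, and so it contains at least
$c\sqrt N\ge c|W|/(2\lambda_0)$ points of $\Gamma$. Let $q\ge4\lambda_0/c$
be a multiple of $\lambda_0$. If $q$ divides $\lambda$, each $W_j(\lambda)$
is a disjoint union of blocks $W_i(\lambda_0)$, and the counts add up.
\end{proof}

\section{Sampling estimates for the fractional orbit}
\label{sec:sampling}

We prove in turn the upper frame bound, the lower frame bound for thick
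sets, and the necessity of thickness.

\subsection{The upper bound}

For $f\in H^2$, let $Q_\Gamma f=\sum_{n\in\Gamma}\widehat f(n)z^n$. The
following cell estimate is a counterpart of \cite[Lemmas~6.1--6.2]{KM26} in
the time variable. We will use it again for necessity.

\begin{lemma}\label{lem:upper}
For $f\in K$,
\[
 \sum_{k\in I}|F(s_k)|^2
 \le2M\beta^4\bigl(\norm{Q_\Gamma f}^2+\norm{\Delta f}^2\bigr)
 \le10M\beta^4\norm f^2.
\]
\end{lemma}

\begin{proof}
If $n=\lfloor s_k\rfloor$, then
$|F(s_k)|^2\le2|\widehat f(n)|^2+2\int_n^{n+1}|F'|^2\dd s$. Sum over $k$ and
apply \eqref{eq:multiplicity}, \eqref{eq:first-derivative}, and
$\norm\Delta\le2$.
\end{proof}

\subsection{Interpolation on blocks}

The local estimate we need is a form of the usual error bound for Lagrange
interpolation.

\begin{lemma}\label{lem:lagrange}
Let $m\ge2$, and let $t_1<\cdots<t_m$ lie in an interval $W$ of length
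$\ell$, with $t_{i+1}-t_i\ge d>0$. If $\Phi:\R\to\C$ is of class $C^m$, then
\[
 |\Phi(s)|\le\Bigl(\frac\ell d\Bigr)^{m-1}\sum_{i=1}^m|\Phi(t_i)|
 +\frac{\ell^{m-1}}{(m-1)!}\int_W|\Phi^{(m)}(t)|\dd t,\qquad s\in W.
\]
\end{lemma}

\begin{proof}
Fix $s$. Replacing $\Phi$ by $\operatorname{Re}(u\Phi)$, where $|u|=1$ and
$u\Phi(s)=|\Phi(s)|$, we may assume that $\Phi$ is real. The polynomial
\[
 \Pi(t)=\sum_{i=1}^m\Phi(t_i)\prod_{\nu\ne i}\frac{t-t_\nu}{t_i-t_\nu}
\]
is bounded on $W$ by the first term of the claimed estimate. The error
$E=\Phi-\Pi$ has $m$ zeros in $W$, so $E^{(m-1)}$ has a zero in $W$ by
Rolle's theorem. Since $E^{(m)}=\Phi^{(m)}$, it follows that
$|E^{(m-1)}|\le\int_W|\Phi^{(m)}|\dd t$ on $W$. Finally, $E$ vanishes at
$t_1,\ldots,t_{m-1}$, so the remainder formula for interpolation at these
$m-1$ nodes gives
\[
 E(s)=\frac{E^{(m-1)}(\xi)}{(m-1)!}\prod_{i=1}^{m-1}(s-t_i)
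\]
for some $\xi\in W$. This is bounded by the second term.
\end{proof}

We apply the lemma with the same large $m$ on every block.

\begin{proposition}\label{prop:sufficiency}
If $\Gamma$ is $\sqrt N$-thick, there is $A>0$ such that
$A\norm f^2\le\sum_{k\in I}|F(s_k)|^2$ for all $f\in K$.
\end{proposition}

\begin{proof}
Take $q$ from Lemma~\ref{lem:blocks}. Let $\lambda\ge2$ be a multiple of
$q$, to be chosen at the end, and put $m=\lambda^2/q$. This is an integer,
and $m\ge\lambda$. Fix $j\in\Nzero$ and write
\[
 W=W_j(\lambda),\qquad d=2j+1,\qquad \ell=|W|=qmd,\qquad
 \Sigma_j=\sum_{k:\,s_k\in W}|F(s_k)|^2.
\]

The block $W$ is a union of $\ell$ unit cells, at least $2md$ of which are
occupied. Choose samples $x_1<\cdots<x_{2md}$ in distinct cells of $W$, and
divide them into $2d$ groups according to the index modulo $2d$. Each group
has $m$ points, with gaps greater than $2d-1\ge d$. At least one group
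$t_1<\cdots<t_m$ satisfies $\sum_i|F(t_i)|^2\le\Sigma_j/(2d)$. For this
group, Lemma~\ref{lem:lagrange} and the Cauchy--Schwarz inequality give
\[
 \sup_W|F|^2\le\frac{m(qm)^{2m-2}}{d}\,\Sigma_j
 +\frac{2\ell^{2m-1}}{((m-1)!)^2}\int_W|F^{(m)}|^2\dd s.
\]
Since $W$ contains exactly $\ell=qmd$ integers,
\begin{equation}\label{eq:one-block}
 \sum_{n\in W\cap\Nzero}|\widehat f(n)|^2
 \le(qm)^{2m}\Sigma_j
 +\frac{2(qm)^{2m}}{((m-1)!)^2}\int_Wd^{2m}|F^{(m)}|^2\dd s.
\end{equation}
For $s\in W$ we have $\lfloor s\rfloor\ge\lambda^2j^2\ge mj^2$. Also
$5(j^2+1)-d^2=(j-2)^2\ge0$. Therefore
\begin{equation}\label{eq:weight}
 w_m(\lfloor s\rfloor)\ge\prod_{i=1}^m(mj^2+i)
 \ge m!\,(j^2+1)^m\ge\frac{m!}{5^m}\,d^{2m}.
\end{equation}
Insert \eqref{eq:weight} into \eqref{eq:one-block}, sum over $j\ge0$, and
apply \eqref{eq:bernstein}. The result is
\[
 \norm f^2\le(qm)^{2m}\sum_{k\in I}|F(s_k)|^2+\varepsilon_m\norm f^2,
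 \qquad
 \varepsilon_m=\frac{2m^2(5bq^2m^2)^m}{(m!)^3}.
\]
Because $m!\ge(m/e)^m$, we have
$\varepsilon_m\le2m^2(5e^3bq^2/m)^m\to0$ as $m\to\infty$. Choose $\lambda$
so large that $\varepsilon_m\le\frac12$. The assertion then holds with
$A=\frac12(qm)^{-2m}$.
\end{proof}

\subsection{Tent polynomials}

For the converse, inequality \eqref{eq:outside} lets us test the lower frame
bound on functions that need not belong to $K$.

\begin{proposition}\label{prop:necessity}
If $\{T^{s_k}k_0:k\in I\}$ is a frame for $K$, then $\Gamma$ is
$\sqrt N$-thick.
\end{proposition}

\begin{proof}
By the lower frame bound and Lemma~\ref{lem:upper}, there is
$\alpha\in(0,1]$ such that
\[
 \alpha\norm f\le\norm{Q_\Gamma f}+\norm{\Delta f},\qquad f\in K.
\]
Apply this to $f=Pp$, where $p$ is a polynomial. Since
$\alpha+\norm{Q_\Gamma}+\norm\Delta\le4$, the triangle inequality gives
\[
 \alpha\norm p\le\norm{Q_\Gamma p}+\norm{\Delta p}+4\norm{p-Pp}.
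\]
Using $\norm{\Delta p}^2\le\En_1(p)$ and \eqref{eq:outside}, we obtain
\begin{equation}\label{eq:test}
 \alpha\norm p\le\norm{Q_\Gamma p}+\gamma\,\En_1(p)^{1/2},
 \qquad\gamma=1+\frac4{\sqrt{2a}}.
\end{equation}

Set $C=18\gamma/\alpha$. For real $N\ge C^2$, put $r=C\sqrt N$, so that
$18\le r\le N$, and define $p$ by
\[
 \widehat p(n)=\max\Bigl\{0,\,1-\frac{|n-N|}r\Bigr\},\qquad n\in\Nzero.
\]
At least $r-1$ of these coefficients are $\ge\frac12$, so
$\norm p^2\ge r/9$. The differences $\widehat{\Delta p}(n)$ have modulus at
most $1/r$ and vanish unless $N-r-1<n<N+r$. There are at most $3r$ such $n$,
and each has $n+1\le3N$. Hence $\En_1(p)\le9N/r=9r/C^2$, and \eqref{eq:test}
yields
\[
 \norm{Q_\Gamma p}\ge\Bigl(\frac\alpha3-\frac{3\gamma}C\Bigr)\sqrt r
 =\frac\alpha6\sqrt r.
\]
The coefficients of $p$ lie in $[0,1]$ and vanish outside $[N-r,N+r]$.
Therefore
\[
 \#\bigl(\Gamma\cap[N-C\sqrt N,N+C\sqrt N]\bigr)
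 \ge\norm{Q_\Gamma p}^2\ge\frac{\alpha^2C}{36}\sqrt N.\qedhere
\]
\end{proof}

\section{The frame characterization}
\label{sec:main}

The three estimates of Section~\ref{sec:sampling} now give the theorem, for
an atom at any point of the circle.

\begin{theorem}[Krishtal--Mashreghi]\label{thm:main}
Let $a>0$ and $|\zeta|=1$. Define $K_\zeta$, $T_\zeta$, and $k_{0,\zeta}$ as
in \eqref{eq:setting}, with $\theta$ replaced by
\[
 \theta_\zeta(z)=\exp\!\left(-a\frac{\zeta+z}{\zeta-z}\right),
\]
and define $T_\zeta^s$ by any holomorphic logarithm near $\zeta$. For a
family $\mathsf S=(s_k)_{k\in I}$ in $[0,\infty)$ satisfying
\eqref{eq:multiplicity}, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\{T_\zeta^{s_k}k_{0,\zeta}:k\in I\}$ is a frame for $K_\zeta$;
\item $\mathsf S$ is Kummer-thick;
\item \eqref{eq:count} holds for some $C,c,N_0>0$;
\item $\Gamma=\{\lfloor s_k\rfloor:k\in I\}$ is $\sqrt N$-thick.
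\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (ii)--(iv) are equivalent by Lemma~\ref{lem:equivalence}. For
$\zeta=1$, Lemma~\ref{lem:upper} and Proposition~\ref{prop:sufficiency} show
that (iv) implies (i), and Proposition~\ref{prop:necessity} gives the
converse.

For general $\zeta$ we rotate, as in \cite{KM26}. The unitary operator
$(Vf)(z)=f(\bar\zeta z)$ fixes $1$, maps $\theta H^2$ onto
$\theta_\zeta H^2$, and satisfies $M_zV=\zeta VM_z$. Hence $VK=K_\zeta$,
$Vk_0=k_{0,\zeta}$, and $T_\zeta=V(\zeta T)V^{-1}$. For $w$ near $1$, the
chosen logarithm has the form $\log(\zeta w)=i\phi+\Log w$ with $\phi$ real.
Thus $T_\zeta^sk_{0,\zeta}=e^{is\phi}VT^sk_0$, and (i) holds for $\zeta$
exactly when it holds for $1$.
\end{proof}

\section{Conclusion}

The scale $\sqrt N$ comes from the weight $w_m(n)\sim n^m$ in
\eqref{eq:parseval}: on $K$, each difference near the index $N$ gains a
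factor of order $N^{-1/2}$ in the mean-square sense. Since the proof
consists of direct inequalities, it also gives uniform constants. The upper
frame bound depends only on $a$ and $M$, and the lower frame bound only on
$a$ and the constants in \eqref{eq:thick}. Conversely, those constants can
be chosen in terms of $a$, $M$, and a lower frame bound. We have not tried
to optimize any of them.

\end{document}
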